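\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}{Problem}
\DeclareMathOperator{\cost}{cost}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\gain}{gain}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\sd}{\mathbin{\triangle}}
\newcommand{\qecc}{\textsc{QECC}}
\newcommand{\tworound}{\textsc{TwoRound}}
\newcommand{\extend}{\textsc{Extend}}
\newcommand{\spara}[1]{\smallskip\noindent\textbf{#1}}

\title{The Query Complexity of Correlation Clustering}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\emph{Correlation clustering} asks for a partition of $n$ objects that contradicts as few of their pairwise similarity judgments as possible. With a budget of $Q$ similarity queries, the algorithm of Garc\'ia-Soriano, Kutzkov, Bonchi and Tsourakakis attains expected cost $3\cdot\OPT+O(n^3/Q)$.

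We replace the factor $3$ by $1+O(\sqrt{n/Q})$, keeping the additive term and using two rounds of queries. More generally, we determine up to constant factors how many queries are needed for expected cost $(1+\eps)\OPT+\delta n^2$, for all $\eps\ge0$ and $0<\delta\le 1/500$. The answer is $\min\{n^2,\ n/\delta+n/(\eps+\delta)^2\}$ for adaptive algorithms and $\min\{n^2,\ n/\delta+n/(\delta(\eps+\delta))\}$ for non-adaptive ones.

The query-optimal algorithms take exponential time. We also show how to turn any full-information approximation algorithm into a query-efficient one with almost the same ratio. This gives expected cost $1.387\cdot\OPT+O(n^3/Q)$ with non-adaptive queries in time $O(Q)$.
\end{abstract}

\section{Introduction}\label{sec:intro}

An instance of \emph{correlation clustering}~\cite{BBC} is a set $V=[n]$ in which each pair of $\Omega=\binom V2$ is marked as similar (positive) or dissimilar (negative). We view it as the graph $G=(V,E)$ of positive pairs. A \emph{clustering} is a partition of $V$ into any number of clusters, and we identify it with the set $C\subseteq\Omega$ of pairs that it keeps together. The objective is to minimize the number of disagreements,
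\[
\cost(C)=|E\sd C|,
\]
and $\OPT$ denotes the minimum.

If a similarity is the outcome of a laboratory test or of a paid human judgment, then obtaining the input is the expensive step. Garc\'ia-Soriano, Kutzkov, Bonchi and Tsourakakis~\cite{GKBT} therefore allow an algorithm to read only $Q$ pairs. They attain expected cost $3\cdot\OPT+n^3/(2Q)$, and they prove that an additive term of order $n^3/Q$ is needed for every constant multiplicative factor. Their results do not say which factor is achievable, or what it costs to bring it close to $1$.

\begin{problem}\label{prob}
Given $\eps\ge0$ and $\delta>0$, how many queries are needed to find a clustering of expected cost at most $(1+\eps)\OPT+\delta n^2$? What can be achieved in time linear in the number of queries?
\end{problem}

\spara{Contributions.} We answer the first question up to constant factors. For the second, we match the best ratio known with full information.
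\begin{itemize}
\item Two rounds of queries suffice for expected cost
\[
\bigl(1+O(\sqrt{n/Q})\bigr)\cdot\OPT+O(n^3/Q)
\]
(Theorem~\ref{thm:main}). A non-adaptive algorithm attains $\OPT+O(\sqrt{\OPT\cdot n^3/Q}+n^3/Q)$ (Theorem~\ref{thm:na}). Both algorithms take exponential time.
\item We prove matching lower bounds (Theorem~\ref{thm:lb} and Corollary~\ref{cor:complexity}). In particular, although adaptivity gains only a constant factor for fixed $\eps>0$, it gains a polynomial factor as $\eps\to0$. For $\eps=\sqrt\delta$ and $\delta\ge n^{-2/3}$, the adaptive complexity is $\Theta(n/\delta)$ and the non-adaptive one is $\Theta(n/\delta^{3/2})$.
\item Any $\alpha$-approximation algorithm, run once on a sample of at most $Q/n$ vertices, yields expected cost $(\alpha+\eps)\OPT+O_\eps(n^3/Q)$ with non-adaptive queries and $O(Q)$ additional time (Theorem~\ref{thm:fast}). Using the best known algorithm gives $1.387\cdot\OPT+O(n^3/Q)$ in total time $O(Q)$ (Corollary~\ref{cor:fast}).
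\end{itemize}

\section{Related work}\label{sec:related}

\spara{Correlation clustering.} The problem is APX-hard~\cite{CGW}. The pivot algorithm of Ailon, Charikar and Newman~\cite{ACN} has ratio $3$. The cluster LP of Cao et al.\ gives $1.485+\eps$~\cite{Cao24}, even in time $\widetilde O(n)$ given adjacency lists~\cite{Cao25}, and Garc\'ia-Soriano and Schohn~\cite{GS} improved this ratio to $1.3865+\eps$. The sublinear versions of these algorithms rely on degree and neighbor queries, which our model does not provide.

\spara{Query-efficient algorithms for correlation clustering.} The guarantee $3\cdot\OPT+O(n^3/Q)$ goes back to Bonchi, Garc\'ia-Soriano and Kutzkov~\cite{BGK}; see also~\cite{BCPV,GKBT}. We know of no earlier algorithm that has this additive term and a smaller factor. For $\eps=0$, Bressan et al.~\cite{BCPV} show that $O(n/\delta^2)$ random queries suffice in exponential time. Their bound on the VC dimension, with standard relative deviation inequalities, would give Theorem~\ref{thm:na} up to a logarithmic factor. Ailon, Begleiter and Ezra~\cite{ABE} obtain a $(1+\eps)$-approximation among clusterings with $k$ clusters from $n\cdot\mathrm{poly}(k,1/\eps,\log n)$ queries.

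As for lower bounds, \cite{GKBT} proves $\Omega(n/(\delta(1+\eps)^2))$, and \cite{BCPV} proves that the error is $\Omega(n^2/\sqrt Q)$ when $\OPT=0$. Garg, He and Papakonstantinou~\cite{GHP} prove $\Omega(n/\delta^2)$ for $\eps=0$ and $\delta=\omega(\sqrt{\log n/n})$.

\spara{Techniques.} The idea of estimating costs relative to a reference clustering by non-uniform sampling is from~\cite{ABE}. Lemmas~\ref{lem:structure} and~\ref{lem:local} are in the spirit of preclustering~\cite{CLLN} and of localization~\cite{GS}. Lemma~\ref{lem:winnow} is an application of Littlestone's Winnow algorithm~\cite{Lit}. Section~\ref{sec:lb} builds on the planted bisections and the vertex-revealing argument used in~\cite{GHP}. Greedy extension from a sample is a classical method for dense \textsc{Max-Cut}~\cite{GGR,MS}. For that problem, He~\cite{He} recently obtained sharp sampling bounds using symmetrization and contraction; see also~\cite{BK}. Section~\ref{sec:fast} uses these tools too, but it has to handle an unbounded number of clusters and an error relative to $\OPT$.

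\section{Algorithm and analysis}\label{sec:main}

We write $\Gamma[v]$ for the set consisting of $v$ and its positive neighbors, $\deg(v)=|\Gamma[v]|$, and $C(v)$ for the cluster of $v$ in $C$. Fix an optimal clustering $C^*$, and put $K(v)=C^*(v)$ and $B(v)=\Gamma[v]\sd K(v)$, so that $\sum_v|B(v)|=2\,\OPT$. Samples are independent and drawn with replacement unless stated otherwise. The letter $\sigma$ denotes independent uniform signs, and $O(\cdot)$ hides absolute constants.

We use the standard maximal inequality: if $\E e^{\lambda Y_i}\le c$ for $i=1,\dots,k$ and some $\lambda>0$, then $\E\max_iY_i\le\ln(ck)/\lambda$. In particular, $\E\max_iY_i\le\sqrt{2\nu\ln k}$ if $\E e^{\lambda Y_i}\le e^{\lambda^2\nu/2}$ for all $i$ and all $\lambda>0$.

\spara{The \qecc\ algorithm.} Our starting point is the following result, which is obtained by stopping the pivot algorithm early.

\begin{theorem}[\cite{GKBT}]\label{thm:qecc}
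Non-adaptive \qecc\ makes at most $Q$ non-adaptive queries, runs in time $O(Q)$, and returns a clustering of expected cost at most $3\cdot\OPT+n^3/(2Q)$.
\end{theorem}

Given a reference clustering $P$, let $D=E\sd P$, $m=|D|\ge\OPT$ and $X=C^*\sd P$. For every clustering $C$,
\begin{equation}\label{eq:relative}
\cost(C)=m+|C\sd P|-2\,|D\cap(C\sd P)|,
\end{equation}
and only the last term is unknown as a function of $C$.

\spara{\tworound.} Algorithm~\ref{alg:two} takes $P$ from \qecc. Its first round also finds sets of pairs $F_1,F_2,\dots$, where $F_j$ has size about $2^{8j}m$ and misses only about $2^{-11j}m$ pairs of $D\cap X$. The second round samples inside these sets to estimate the last term of~\eqref{eq:relative}, and discounts the noisier estimates. The gap between the exponents $8$ and $11$ makes the errors decay geometrically in $j$, so no logarithmic factor is lost.

\begin{algorithm}[ht]
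\caption{\tworound}\label{alg:two}
\begin{algorithmic}[0]
\Require query access to $G$; budget $Q\ge 6\cdot2^{20}n$
\State $q\gets\lfloor Q/(6n)\rfloor$; \ $J\gets\lfloor(\log_2q)/20\rfloor$
\State $P\gets$ Non-adaptive \qecc\ with budget $nq$ \Comment{First round}
\State Query all pairs containing one of $3q$ random vertices, and $nq$ random pairs.
\State Compute $F_1,\dots,F_J\subseteq\Omega$ as in Lemma~\ref{lem:cover}.
\For{$j=1,\dots,J$} \Comment{Second round}
\State $\Omega_j\gets F_j\setminus(F_1\cup\dots\cup F_{j-1})$; \ $\eps_j\gets2^{-10(J+1-j)}$
\State Query $N_j=\lfloor nq/2^j\rfloor$ random pairs of $\Omega_j$ (none if $\Omega_j=\emptyset$).
\State Let $\hat a_j(C)$ be $|\Omega_j|/N_j$ times the number of these samples in $D\cap(C\sd P)$.
\EndFor
\State Output a clustering $C$ minimizing $|C\sd P|-2\sum_{j=1}^J(1-\eps_j)\,\hat a_j(C)$.
\end{algorithmic}
\end{algorithm}

\begin{theorem}\label{thm:main}
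For every $Q\ge n$ there is an algorithm that makes at most $Q$ queries, in two rounds, and returns a clustering of expected cost at most
\[
\OPT+O\Bigl(\sqrt{\tfrac nQ}\cdot\OPT+\tfrac{n^3}Q\Bigr).
\]
\end{theorem}

\subsection{Analysis of \tworound}

Until the proof of Theorem~\ref{thm:main}, the clustering $P$ is fixed. Define
\[
d(u)=|\Gamma[u]\sd P(u)|,\qquad x(u)=|K(u)\sd P(u)|,\qquad
\rho(u)=2d(u)+\frac4{|P(u)|}\sum_{w\in P(u)}d(w).
\]
Then $\sum_ud(u)=2m$ and $\sum_u\rho(u)=12m$.

\begin{lemma}\label{lem:structure}
\textup{(a)} For every vertex $u$ we have $x(u)\le\rho(u)$.

\textup{(b)} Let $u,v$ lie in a cluster $K$ of $C^*$ of size $s$. Then either $|\Gamma[u]\cap\Gamma[v]\cap K|\ge s/8$, or there are at least $s^2/16$ pairs $(a,b)\in K^2$ with $a\in\Gamma[u]$, $b\in\Gamma[a]$ and $v\in\Gamma[b]$.
\end{lemma}

\begin{proof}
(a) Let $T$ be the set of pairs that meet $P(u)$. Making $P(u)$ a cluster of its own cannot improve $C^*$, so $|(E\sd C^*)\cap T|\le|D\cap T|$. Hence $|X\cap T|\le2|D\cap T|$, and
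\[
\sum_{w\in P(u)}x(w)\le2|X\cap T|\le4\sum_{w\in P(u)}d(w).
\]
Choose $w\in P(u)$ with $x(w)$ minimum. Moving $u$ to $K(w)$ cannot improve $C^*$ either, so $|B(u)|\le|\Gamma[u]\sd K(w)|\le d(u)+x(w)$. Thus $x(u)\le d(u)+|B(u)|\le\rho(u)$.

(b) Splitting $K$ cannot help, so at least half of the pairs across any bipartition of $K$ are positive. In particular, $A=\Gamma[u]\cap K$ and $A'=\Gamma[v]\cap K$ have size at least $s/2$. Suppose that $|A\cap A'|<s/8$, and let $Z=K\setminus(A\cup A')$. Then $|Z|\le|A\cap A'|<s/8$ and $|A'\setminus A|\ge3s/8$. Considering the bipartition $(A,K\setminus A)$, the number of positive pairs between $A$ and $A'\setminus A$ is at least
\[
\tfrac12|A|\,(|A'\setminus A|+|Z|)-|A||Z|=\tfrac12|A|\,(|A'\setminus A|-|Z|)\ge s^2/16.\qedhere
\]
\end{proof}

We first locate most of the pairs on which $C^*$ and $P$ differ.

\begin{lemma}\label{lem:local}
After querying all pairs that contain one of $3q$ random vertices, we can compute, for every $\tau\ge2$, a set $H_\tau\subseteq\Omega$ with
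\[
\E|H_\tau|=O(\tau^2m),\qquad \E|X\setminus H_\tau|=O(m/\tau+n^2/q).
\]
\end{lemma}

\begin{proof}
Call the random vertices $a_i,b_i,c_i$ for $i\in[q]$; their neighborhoods are known. Write $A_{uv}=\one[v\in\Gamma[u]]$ and set
\[
\pi(u,v)=\frac nq\sum_i\frac{A_{ua_i}A_{a_iv}}{\deg(a_i)}+\frac{n^2}{q^2}\sum_{i,j}\frac{A_{ua_i}A_{a_ib_j}A_{b_jv}}{\deg(a_i)\deg(b_j)}.
\]
Then $\E\sum_v\pi(u,v)=2\deg(u)$. Define $\hat\rho(u)$ like $\rho(u)$, with each $d(w)$ replaced by $\frac nq\,|\{i:c_i\in\Gamma[w]\sd P(w)\}|$. It is a sum of independent terms in $[0,6n/q]$ and has mean $\rho(u)$, so its variance is at most $6n\rho(u)/q$. Call $u$ \emph{flagged} if $\hat\rho(u)\ge|P(u)|/4$. Let $H_\tau$ consist of the pairs $uv$ such that $u$ is flagged and either $v\in P(u)$ or $\pi(u,v)\ge1/(64\tau^2)$.

The flags are independent of $\pi$, and $u$ is flagged with probability at most $\min\{1,4\rho(u)/|P(u)|\}$. Since $\deg(u)\le|P(u)|+d(u)$,
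\[
\E|H_\tau|\le\sum_u\Pr[u\text{ flagged}]\bigl(|P(u)|+128\tau^2\deg(u)\bigr)\le129\tau^2\sum_u\bigl(4\rho(u)+d(u)\bigr)=O(\tau^2m).
\]

Call $u$ a \emph{mover} if $x(u)\ge|P(u)|/2$. Every pair $uv\in X$ contains a mover. Indeed, $K(v)\cap P(v)\subseteq K(u)\sd P(u)$, so if $u$ is not a mover then $|K(v)\cap P(v)|\le x(u)<|K(u)\cap P(u)|$. This cannot also hold with $u$ and $v$ exchanged. By Lemma~\ref{lem:structure}(a) and Chebyshev's inequality, a mover $u$ is unflagged with probability at most $24n/(q\rho(u))$. It lies in $x(u)\le\rho(u)$ pairs of $X$, so unflagged movers account for at most $24n^2/q$ pairs in expectation.

Every other pair of $X\setminus H_\tau$ can be written as $uv$ with $v\in K(u)$ and $\pi(u,v)<1/(64\tau^2)$. Fix a cluster $K$ of $C^*$ of size $s$. Call $a\in K$ \emph{light} if $\deg(a)\le\tau s$; otherwise $|B(a)|\ge\tau s/2$. If more than $s/64$ vertices of $K$ are not light, then $s^2\le\frac{128}\tau\sum_{a\in K}|B(a)|$. All such clusters together therefore contain $O(m/\tau)$ pairs.

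For any other cluster $K$, let $u,v\in K$ and $\nu=qs/n$. By Lemma~\ref{lem:structure}(b), one of two cases occurs.
\begin{itemize}
\item The set $\Gamma[u]\cap\Gamma[v]\cap K$ has at least $s/32$ light vertices. Except with probability $O(1/\nu)$, at least $\nu/64$ of the $a_i$ are among them. Each adds at least $1/(\tau\nu)$ to $\pi(u,v)$.
\item At least $s^2/32$ of the pairs $(a,b)$ in that lemma consist of light vertices. The number of $(i,j)$ for which $(a_i,b_j)$ is such a pair has mean at least $\nu^2/32$ and variance at most $\nu^2+2\nu^3$. So it is at least $\nu^2/64$, except with probability $O(1/\nu)$. Each such $(i,j)$ adds at least $1/(\tau\nu)^2$ to $\pi(u,v)$.
\end{itemize}
In both cases $\Pr[\pi(u,v)<1/(64\tau^2)]=O(n/(qs))$. Summing over pairs and clusters gives $O(n^2/q)$.
\end{proof}

The set $H_\tau$ misses too much for its size. The next lemma lets us add a set outside which $D$ is sparse in every member of a given family.

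\begin{lemma}\label{lem:winnow}
Let $\mathcal Y$ be a family of subsets of $\Omega$, and let $\lambda\ge2$ and $0<\eta\le1/2$. From $N$ random queries we can compute $W\subseteq\Omega$ such that $\E|W|\le(\lambda m+|\Omega|/N)/\eta$ and, for every $Y\in\mathcal Y$,
\[
\E|(D\cap Y)\setminus W|\le\frac{2\eta|Y|+(|\Omega|/N)\ln(\lambda|\mathcal Y|)}{\ln\lambda}.
\]
\end{lemma}

\begin{proof}
Give every $Y\in\mathcal Y$ weight $1/|\mathcal Y|$, and process the queried pairs $e_1,\dots,e_N$ in order. Just before step $t$, let $W_t$ be the set of pairs $e$ such that the sets containing $e$ have total weight at least $1$. If $e_t\in D\setminus W_t$, multiply the weight of each $Y\ni e_t$ by $\lambda$ (a \emph{promotion}). If $e_t\in W_t\setminus D$, multiply these weights by $1-\eta$ (a \emph{demotion}). Output $W=W_t$ for a uniformly random $t\in[N]$. Since $e_t$ is independent of $W_t$, the expected sizes of $W\setminus D$ and of $(D\cap Y)\setminus W$ equal $|\Omega|/N$ times the expected numbers of demotions and of promotions of $Y$, respectively.

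The total weight starts at $1$ and stays nonnegative. A promotion raises it by at most $\lambda-1$, and a demotion lowers it by at least $\eta$. The expected number of promotions is at most $Nm/|\Omega|$. Hence $\E|W\setminus D|\le((\lambda-1)m+|\Omega|/N)/\eta$, which gives the first claim.

A set is promoted only when its weight is below $1$, so no weight exceeds $\lambda$. If $Y$ is promoted $p$ times and demoted $p'$ times, then $p\ln\lambda-2\eta p'\le\ln(\lambda|\mathcal Y|)$. As $\E p'\le N|Y|/|\Omega|$, the second claim follows.
\end{proof}

For a coloring $\chi:V\to[k]$, let $C_\chi$ be the clustering into color classes.

\begin{lemma}\label{lem:cover}
The first round of \tworound\ determines sets $F_1,\dots,F_J$ with
\[
\E|F_j|=O\Bigl(2^{8j}\bigl(m+\tfrac{n^2}q\bigr)\Bigr),\qquad
\E|(D\cap X)\setminus F_j|=O\Bigl(2^{-11j}m+\frac Jj\cdot\frac{n^2}q\Bigr).
\]
\end{lemma}

\begin{proof}
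Fix $j$ and let $H=H_\tau$ with $\tau=2^{4j}$. Conditionally on $H$, apply Lemma~\ref{lem:winnow} with
\[
N=nq,\qquad\lambda=2^j,\qquad\eta=2^{-7j},\qquad\mathcal Y=\{(C_\chi\sd P)\setminus H:\ \chi:V\to[q]\},
\]
and set $F_j=H\cup W$. The same queries serve for all $j$. The bound on $\E|F_j|$ is immediate.

Coloring the clusters of $C^*$ at random shows that some $\chi:V\to[q]$ has $|C_\chi\sd C^*|\le n^2/q$. For this $\chi$, let $Y=(C_\chi\sd P)\setminus H$. Then $Y$ and $X\setminus H$ differ in at most $n^2/q$ pairs, so $\E|Y|=O(2^{-4j}m+n^2/q)$. Also $\ln(\lambda|\mathcal Y|)=O(nJ)$. Therefore
\[
\E|(D\cap X)\setminus F_j|\le\frac{n^2}q+\E|(D\cap Y)\setminus W|=O\Bigl(2^{-11j}m+\frac Jj\cdot\frac{n^2}q\Bigr).\qedhere
\]
\end{proof}

The last lemma shows that a discounted estimate is not much too high for any clustering. Put $a_j(C)=|D\cap\Omega_j\cap(C\sd P)|$ and $w_j=|\Omega_j|/N_j$.

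\begin{lemma}\label{lem:dev}
Conditionally on the first round, for every $j\le J$ and every integer $k\ge2$,
\[
\E\max_C\bigl[(1-\eps_j)\hat a_j(C)-a_j(C)\bigr]\le\frac{2w_jn\ln k}{\eps_j}+\frac{2\eps_jm}k.
\]
\end{lemma}

\begin{proof}
We may assume that $\Omega_j\ne\emptyset$. Write $\eps=\eps_j$ and $w=w_j$. For $Y\subseteq\Omega$, let $Z_Y$ be the number of samples from $\Omega_j$ that lie in $D\cap Y$, and let $f(Y)=w\,((1-\eps)Z_Y-\E Z_Y)$. We must bound $\E\max_Cf(C\sd P)$. Since $Z_Y$ is binomial and $e^{\eps(1-\eps)}\le1+\eps$, we have $\E e^{\eps f(Y)/w}\le1$. Hence
\[
\E\max_{\chi:V\to[k]}f(C_\chi\sd P)\le wn\ln k/\eps.
\]
Given $C$, let $\chi$ assign independent uniform colors to its clusters. Every pair $e$ satisfies
\[
\Pr[e\in C_\chi\sd P]=(1-\tfrac1k)\one[e\in C\sd P]+\tfrac1k\one[e\notin P].
\]
As $f$ is additive, $(1-\frac1k)f(C\sd P)\le\max_\chi f(C_\chi\sd P)-\frac1kf(\Omega\setminus P)$ for all $C$. Finally, $-\E f(\Omega\setminus P)\le\eps m$.
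\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $Q<6\cdot2^{20}n$, use Theorem~\ref{thm:qecc}. Otherwise run \tworound, which makes at most $6nq\le Q$ queries. Let $\Omega_{J+1}=\Omega\setminus\bigcup_jF_j$ and $\eps_{J+1}=1$, and define $a_{J+1}$ accordingly. Note that $\eps_j=\Theta(2^{10j}/\sqrt q)$.

Condition on $P$, and let $\hat C$ be the output. By~\eqref{eq:relative}, the choice of $\hat C$, and $\E\hat a_j(C^*)=\E a_j(C^*)$,
\[
\E\cost(\hat C)-\OPT\le2\sum_{j=1}^J\E\max_C\bigl[(1-\eps_j)\hat a_j(C)-a_j(C)\bigr]+2\sum_{j=1}^{J+1}\eps_j\,\E a_j(C^*).
\]
Let $M=m+n^2/q$. Lemma~\ref{lem:cover} gives $\E w_j=O(2^{9j}M/(nq))$. By Lemma~\ref{lem:dev} with $k=2^{11j}$, the $j$th term of the first sum is $O(j2^{-j}M/\sqrt q)$.

For the second sum, we have $a_1(C^*)\le m$ and $a_j(C^*)\le|(D\cap X)\setminus F_{j-1}|$ for $j\ge2$. Lemma~\ref{lem:cover} and the inequality $J/j\le J+2-j$ bound this sum by
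\[
O\Bigl(\sum_{j=1}^{J+1}\frac{2^{-j}m}{\sqrt q}+\frac{n^2}q\sum_{j=1}^{J+1}(J+2-j)\,2^{-10(J+1-j)}\Bigr)=O\Bigl(\frac m{\sqrt q}+\frac{n^2}q\Bigr).
\]
Thus $\E\cost(\hat C)-\OPT=O(m/\sqrt q+n^2/q)$. Averaging over $P$, with $\E m\le3\cdot\OPT+n^2/(2q)$, completes the proof.
\end{proof}

\subsection{A non-adaptive algorithm}

With a single round, uniform sampling relative to $P$ turns out to be optimal.

\begin{theorem}\label{thm:na}
For every $Q\ge n$ there is an algorithm that makes at most $Q$ non-adaptive queries and returns a clustering of expected cost at most $\OPT+O(\sqrt{\OPT\cdot n^3/Q}+n^3/Q)$.
\end{theorem}

\begin{proof}
Obtain $P$ from Theorem~\ref{thm:qecc} with budget $Q/2$, and query $N=\lfloor Q/2\rfloor$ random pairs $e_t$. Let $w=|\Omega|/N$ and $a(C)=|D\cap(C\sd P)|$, and let $\hat a(C)$ be $w$ times the number of samples in $D\cap(C\sd P)$. Output a minimizer of $|C\sd P|-2\hat a(C)$. Given $P$, equation~\eqref{eq:relative} and symmetrization bound the expected excess over $\OPT$ by
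\[
2\,\E\max_C[\hat a(C)-a(C)]\le4w\,\E\max_C\sum_{t:e_t\in D}\sigma_t\one[e_t\in C\sd P].
\]
We may replace $C\sd P$ by $C$ on the right, since this only flips some signs and removes a term of mean zero. If $y\in\{\pm1\}^n$ gives independent uniform signs to the clusters of $C$, then $\one[uv\in C]=\E y_uy_v$. So the maximum is at most $\max_y\sum_{t:e_t\in D}\sigma_t\prod_{v\in e_t}y_v$. This sum has $m/w$ terms in expectation, so the maximal inequality bounds its expected maximum by $\sqrt{2nm/w}$. The excess is therefore $O(\sqrt{m\,n^3/Q})$. Now use Jensen's inequality and $\E m\le3\cdot\OPT+n^3/Q$.
\end{proof}

\section{Lower bounds}\label{sec:lb}

We now show that both algorithms are optimal.

\begin{theorem}\label{thm:lb}
Let $n\le Q\le n^2/1000$, and consider a randomized algorithm that makes at most $Q$ queries.
\begin{enumerate}
\item[\textup{(a)}] Its expected cost is at least $n^3/(400Q)$ on some graph with $\OPT=0$.
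\item[\textup{(b)}] If $1000Q\le U\le n^2$, its expected cost is at least $\OPT+\frac1{250}U\sqrt{n/Q}$ on some graph with $\OPT\le U$.
\item[\textup{(c)}] If the algorithm is non-adaptive and $n^3/Q\le U\le n^2$, its expected cost is at least $\OPT+\frac1{250}\sqrt{Un^3/Q}$ on some graph with $\OPT\le U$.
\end{enumerate}
\end{theorem}

\begin{proof}
We use random inputs, so we may assume that the algorithm is deterministic and never repeats a query.

\spara{Part (a).} Let $k=4\lceil22Q/n\rceil$, so that $88Q/n\le k\le92Q/n\le n-1$. Color the vertices independently and uniformly with $k$ colors, and make a pair positive if its colors agree. We help the algorithm by \emph{exposing} the color of a vertex as soon as it takes part in a positive query or in $k/4$ queries.

Given the history and all other colors, the color of an unexposed vertex is uniform on a set of at least $3k/4$ colors. So, given the history, a pair with an unexposed endpoint is positive with probability at most $4/(3k)\le1/2$. It follows that the expected number of exposed vertices is at most $8Q/k+8Q/(3k)\le n/8$. It also follows that the output errs on such a pair with probability at least the probability that the pair is positive.

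Let $\mu=(n-1)/k\ge1$. The number of positive neighbors of a vertex has mean $\mu$ and second moment at most $2\mu^2$. By Cauchy--Schwarz, the expected number of positive pairs with both endpoints exposed is at most $\frac12\sqrt{(n/8)\cdot2n\mu^2}=n\mu/4$. There are $n\mu/2$ positive pairs in expectation, so the expected cost is at least $n\mu/4\ge n^3/(400Q)$.

\spara{Parts (b) and (c).} Let $s=\lceil U/n\rceil$. Put $p=Q/n$ in (b) and $p=Qs/n^2$ in (c). In both cases $1\le p\le s/1000$. Let $\gamma=1/(10\sqrt p)$. Choose $\lfloor n/s\rfloor$ disjoint blocks of size $s$ uniformly at random, and let $F$ be the set of pairs inside blocks, so that $ns/5\le|F|\le ns/2\le U$. Choose $\xi\in\{\pm1\}^n$ uniformly. Each $uv\in F$ is positive independently with probability $(1+\gamma\xi_u\xi_v)/2$, and all other pairs are negative. Thus $\OPT\le|F|\le U$.

Let $Y_{uv}=\pm1$ be the sign of $uv$, and let $\gain(C)=\sum_{uv\in C}Y_{uv}=|E|-\cost(C)$. Splitting each block according to $\xi$ has expected gain $\gamma|F|/2\ge\gamma ns/10$.

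Condition on the blocks. The algorithm makes at most $Q_F$ queries in $F$, where $Q_F=Q$ in (b), and $Q_F$ is the number of its fixed queries that lie in $F$ in (c). In both cases $\E Q_F\le np$. Splitting clusters along the blocks cannot reduce the gain, so we may assume that the output $C$ is contained in $F$. Write
\[
\gain(C)=\gamma\sum_{uv\in C}\xi_u\xi_v+\sum_{uv\in C}Z_{uv},\qquad Z_{uv}=Y_{uv}-\gamma\xi_u\xi_v.
\]
Unqueried pairs contribute zero to the expectation of the second sum. As in the proof of Theorem~\ref{thm:na}, the queried pairs contribute at most $\max_{y\in\{\pm1\}^n}\sum y_uy_vZ_{uv}$, where the sum is over the queries in $F$. For each $y$ this is a martingale whose increments lie in intervals of length $2$. Hoeffding's lemma and the maximal inequality bound the expected maximum by $\sqrt{2nQ_F}$.

The first sum is at most $2sg$, where $g=\frac1{4s}\sum_K(\sum_{v\in K}\xi_v)^2$ and $K$ ranges over the clusters of $C$. Given $\xi$ and the history, the answer to a query in $F$ has KL divergence at most $\gamma^2$ from a fair coin. So the mutual information between $\xi$ and the transcript is at most $\gamma^2Q_F$. If $\xi$ were independent of $C$, the sub-Gaussian bound for sums of signs and $|K|\le s$ would give
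\[
\E e^g\le\max_C\prod_K\bigl(1-\tfrac{|K|}{2s}\bigr)^{-1/2}\le e^{n/(2s)}.
\]
The Donsker--Varadhan inequality therefore gives $\E g\le\gamma^2Q_F+n/(2s)$.

Averaging over the blocks, we conclude that
\[
\E[\cost(C)-\OPT]\ge\frac{\gamma ns}{10}-2s\gamma^3np-\gamma n-n\sqrt{2p}\ge\frac{\gamma ns}{25}=\frac{ns}{250\sqrt p},
\]
because each subtracted term is at most $\gamma ns/50$. Substituting the two values of $p$ proves (b) and (c).
\end{proof}

\begin{corollary}\label{cor:complexity}
Let $n\ge1000$, $\eps\ge0$ and $0<\delta\le1/500$. The number of queries needed to guarantee expected cost at most $(1+\eps)\OPT+\delta n^2$ is
\[
\Theta\Bigl(\min\Bigl\{n^2,\ \frac n\delta+\frac n{(\eps+\delta)^2}\Bigr\}\Bigr)
\quad\text{and}\quad
\Theta\Bigl(\min\Bigl\{n^2,\ \frac n\delta+\frac n{\delta(\eps+\delta)}\Bigr\}\Bigr)
\]
for adaptive and non-adaptive algorithms, respectively.
\end{corollary}

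\begin{proof}
Since $\OPT\le n^2/2$, an excess of $\frac12((\eps+\delta)\OPT+\delta n^2)$ is acceptable. The upper bounds thus follow from Theorem~\ref{thm:main}, from Theorem~\ref{thm:na} with the AM--GM inequality, and from the option of querying every pair.

Suppose that $Q\le n^2/1000$ queries suffice. Part (a) of Theorem~\ref{thm:lb}, applied with budget $\max\{Q,n\}$, gives $Q\ge n/(400\delta)$. Part (b) with $U=n^2$ gives $Q=\Omega(n/(\eps+\delta)^2)$. For a non-adaptive algorithm, take $U=\delta n^2/(\eps+\delta)$. If $U\ge n^3/Q$, part (c) gives $\sqrt{Un^3/Q}\le500\delta n^2$, that is, $Q=\Omega(n/(\delta(\eps+\delta)))$. Otherwise $\eps+\delta>\delta Q/n\ge1/400$, and the bound from (a) is enough.
\end{proof}

\section{A linear-time algorithm}\label{sec:fast}

To obtain a fast algorithm, we solve the instance on a sample of vertices and then gradually replace the sample by the whole vertex set. We assume unit-cost queries, arithmetic and sampling.

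\begin{theorem}\label{thm:fast}
Let $\mathcal A$ be an algorithm with expected approximation ratio $\alpha\le3$ that takes time at most $T(N)$ on adjacency matrices with at most $N$ vertices. For $0<\eps\le1$ and $n\le Q\le n^2$, there is an algorithm that makes at most $Q$ non-adaptive queries, runs in time $O(Q)+T(Q/n)$, and returns a clustering of expected cost at most
\[
(\alpha+\eps)\,\OPT+O(\eps^{-42}\,n^3/Q).
\]
\end{theorem}

\begin{corollary}\label{cor:fast}
For $n\le Q\le n^2$, expected cost $1.387\cdot\OPT+O(n^3/Q)$ can be attained with at most $Q$ non-adaptive queries in time $O(Q)$.
\end{corollary}

\begin{proof}
For fixed $\eps>0$, the rounding of~\cite{GS} applied to the LP solution of~\cite{Cao25} gives a $(1.3865+\eps)$-approximation on $N$ vertices in time $\widetilde O(N)$, given adjacency lists; see~\cite[Section~1.1]{GS}. Building the lists takes time $O(N^2)$. We can make the time bound worst-case, and the ratio hold in expectation, at an arbitrarily small loss: return the cheapest of a constant number of truncated runs and one run of the pivot algorithm. So Theorem~\ref{thm:fast} applies with $T(Q/n)=O(Q^2/n^2)=O(Q)$.
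\end{proof}

\spara{Weighted clusterings.} A \emph{weighted clustering} is a finitely supported function $z:V\times\mathbb N\to[0,\infty)$, where $z(u,i)$ is the weight with which $u$ carries label $i$. For $Y\subseteq V$, write $z(Y,i)=\sum_{u\in Y}z(u,i)$, $z(Y)=\sum_iz(Y,i)$ and $z(u)=z(\{u\})$. Let
\[
\dist_z(Y,i)=z(Y)+z(V,i)-2z(Y,i).
\]
This is the weight inside $Y$ with labels other than $i$, plus the weight outside $Y$ with label $i$. Consequently
\begin{equation}\label{eq:dist}
|\dist_z(Y,i)-\dist_z(Y',i)|\le z(Y\sd Y'),\qquad\dist_z(Y,i)+\dist_z(Y,i')\ge z(Y)\quad(i\ne i').
\end{equation}
Define
\[
c_z(v)=\min_{i\in\mathbb N}\dist_z(\Gamma[v],i),\qquad\cost(z)=\frac12\sum_{v,i}z(v,i)\dist_z(\Gamma[v],i),
\]
where the minimum includes unused labels. Both quantities are nondecreasing in $z$. The cost is a quadratic form in $z$ that agrees with the usual cost on ordinary clusterings. Adding $1$ to $z(v,i)$ raises it by exactly $\dist_z(\Gamma[v],i)$.

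\begin{algorithm}[ht]
\caption{\extend}\label{alg:extend}
\begin{algorithmic}[0]
\Require query access to $G$; algorithm $\mathcal A$; sampling rate $r\in(0,1]$; integer $L\ge1$
\State Put each vertex in $S$ independently with probability $r$; query all pairs meeting $S$.
\State Let $\ell:S\to\mathbb N$ be the labels returned by $\mathcal A$ on $G[S]$.
\State Set $z(w,\ell(w))\gets(1+1/L)/r$ for $w\in S$, and $z\gets0$ elsewhere.
\State Assign each vertex independently and uniformly to one of $V_1,\dots,V_L$.
\For{$j=1,\dots,L$}
\For{$v\in V_j$}
\State Query $v$ against $t=\lceil rn\rceil$ fresh random vertices of $V$.
\State For each label $i$, let $\hat a_i$ be the current weight due to $S$ in $z(\Gamma[v],i)$, plus
\State \quad $n/t$ times the number of fresh samples $u\in\Gamma[v]$ for which $y(u)=i$ is already set.
\State $y(v)\gets$ a label, possibly unused, maximizing $2\hat a_i-z(V,i)$.
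\State Add $1$ to $z(v,y(v))$.
\EndFor
\State Subtract $1/r$ from $z(w,\ell(w))$ for every $w\in S\cap V_j$.
\EndFor
\State Output the clustering given by $y$.
\end{algorithmic}
\end{algorithm}

\subsection{Analysis of \extend}

Fix $0<\theta\le1/20$. We first show that each vertex chooses almost its best label.

\begin{lemma}\label{lem:greedy}
If $v$ is processed in state $z$, then $\E\dist_z(\Gamma[v],y(v))\le(1+\theta)c_z(v)+16/(\theta r)$.
\end{lemma}

\begin{proof}
Let $a=z(\Gamma[v])$, $c=c_z(v)$ and $g=\dist_z(\Gamma[v],y(v))-c$. Each $\hat a_i$ is an unbiased estimate of $z(\Gamma[v],i)$, and the variances sum to at most $a/r$. If $g>0$, then $g$ is at most twice the sum of the absolute estimation errors of two different labels. Hence $\E g^2\le8a/r$. If $a\le4c$, then $\E g\le\sqrt{32c/r}\le\theta c+8/(\theta r)$. If $a>4c$, then by~\eqref{eq:dist} either $g=0$ or $g\ge a-2c\ge a/2$, so $\E g\le2\,\E g^2/a\le16/r$.
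\end{proof}

The sample has been used to choose the labels, so we need it to represent $V$ for all weighted clusterings at once. For this we use Maurer's vector contraction inequality~\cite{Mau}. It says that if $\psi_w:\mathcal Z\to\mathbb R$ and $\phi_w:\mathcal Z\to\ell_2$ are finitely many functions with $|\psi_w(z)-\psi_w(z')|\le\|\phi_w(z)-\phi_w(z')\|_2$ for all $z,z'$, then
\[
\E\sup_z\sum_w\sigma_w\psi_w(z)\le\sqrt2\;\E\sup_z\sum_{w,\lambda}\sigma_{w,\lambda}\,\phi_w(z)_\lambda.
\]
Below, functions on $V$ are extended additively to sets, and $(x)_+=\max\{x,0\}$.

\begin{lemma}\label{lem:uniform}
Let $W\subseteq V$ and let $0\le\kappa_0\le\kappa$ be functions on $V$. Put $\beta(w)=\kappa(B(w))$ and $e(w)=(\kappa(K(w))-9\kappa_0(K(w)))_+$. Then
\[
\E\sup_z\sum_{w\in W}(\sigma_w-10\theta)\,c_z(w)=O\Bigl(\sum_{w\in W}\bigl(\theta\beta(w)+e(w)\bigr)+\theta^{-10}\kappa(V)\Bigr),
\]
where $z$ ranges over the weighted clusterings with $\kappa_0(u)\le z(u)\le\kappa(u)$ for all $u$.
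\end{lemma}

\begin{proof}
Call $w\in W$ \emph{tight} if $\beta(w)\le\theta\kappa_0(K(w))$, and \emph{loose} otherwise. We bound the supremum for the two classes separately.

\spara{Tight vertices.} For each cluster $K$ of $C^*$, let $i_K$ attain $\mu_z(K)=\min_i\dist_z(K,i)\le\kappa(K)$, choosing an unused label whenever one is optimal. A used label beats an unused one only if more than half of its weight lies in $K$, so we can take the $i_K$ distinct.

For a tight $w\in K$, let $c'(w)=\dist_z(\Gamma[w],i_K)$. By~\eqref{eq:dist}, we have $|c_z(w)-\mu_z(K)|\le\beta(w)$ and $0\le c'(w)-c_z(w)\le2\beta(w)$. If $c'(w)\ne c_z(w)$, then~\eqref{eq:dist} also gives $c_z(w)+c'(w)\ge\kappa_0(K)-\beta(w)$. In that case $2c_z(w)\ge(1/\theta-3)\beta(w)\ge\beta(w)/(2\theta)$. Thus $c'(w)-c_z(w)\le8\theta c_z(w)$ in all cases, and
\begin{equation}\label{eq:tight}
(\sigma_w-10\theta)c_z(w)\le(\sigma_w-2\theta)\mu_z(K)+\sigma_w\bigl(c'(w)-\mu_z(K)\bigr)+2\theta\beta(w).
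\end{equation}
Summed over the tight vertices of $K$, the first term is at most $\kappa(K)\bigl(\sum_w(\sigma_w-2\theta)\bigr)_+$. By the inequality $(x-a)_+\le x^2/(4a)$ for $a>0$, this has expectation at most $\kappa(K)/(8\theta)$.

For the second term, let $R_{wu}=\one[u\in\Gamma[w]]-\one[u\in K(w)]$. Then
\[
c'(w)-\mu_z(K)=\sum_uR_{wu}\bigl(z(u)-2z(u,i_K)\bigr).
\]
Let $Y_{u,K}=\sum_w\sigma_wR_{wu}$, summed over the tight $w\in K$. As the $i_K$ are distinct, the second terms of~\eqref{eq:tight} sum to at most $\sum_u\kappa(u)\bigl(|\sum_KY_{u,K}|+2\max_K|Y_{u,K}|\bigr)$. We have $\sum_K\E Y_{u,K}^2\le|B(u)\cap W|$, so the expectation is at most
\[
3\sum_u\kappa(u)\sqrt{|B(u)\cap W|}\le3\sqrt{\kappa(V)\,\beta(W)}=O\bigl(\theta\beta(W)+\kappa(V)/\theta\bigr).
\]

\spara{Loose vertices.} From now on $w$ ranges over the loose vertices. Put $\Delta_w=\kappa(\Gamma[w])$ and $\Delta=\sum_w\Delta_w$; vertices with $\Delta_w=0$ have $c_z(w)=0$ and can be ignored. Looseness gives $\Delta_w\le\beta(w)+\kappa(K(w))\le10\beta(w)/\theta+e(w)$. With $\eta=\theta^2$, it therefore suffices to prove that
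\begin{equation}\label{eq:loose}
\E\sup_z\sum_w\sigma_wc_z(w)=O\bigl(\eta\Delta+\eta^{-2}\sqrt{\kappa(V)\Delta}\bigr),
\end{equation}
because the right side is $O(\eta\Delta+\eta^{-5}\kappa(V))$.

Let $n_u$ be the number of loose vertices in $\Gamma[u]$. By Cauchy--Schwarz, $\sum_u\kappa(u)\sqrt{n_u}\le\sqrt{\kappa(V)\Delta}$. Write $c_z(w)=z(\Gamma[w])-f_z(w)$, where $f_z(w)=\max_i(2a_i-s_i)\ge0$, $a_i=z(\Gamma[w],i)$ and $s_i=z(V,i)$. The linear part $z(\Gamma[w])$ contributes at most $\sum_u\kappa(u)\sqrt{n_u}$ to~\eqref{eq:loose}. By the symmetry of the signs, it remains to bound $\E\sup_z\sum_w\sigma_wf_z(w)$.

We reduce the number of labels by hashing. Let $k=\lceil\eta^{-2}\rceil$. Replace each used label $i$ by $(h_i,\bar s_i)$, where the $h_i\in[k]$ are independent and uniform, and $\bar s_i$ is $s_i$ rounded up to an integer power of $1+\eta$. Merging equal labels gives a weighted clustering $\tilde z$. Let $\Lambda_w$ be the set of all possible labels $(h,\bar s)$ with $\eta\Delta_w\le\bar s\le2\Delta_w$, so that $|\Lambda_w|=O(\eta^{-4})$. Define
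\[
\psi_w(\tilde z)=\max_{\lambda=(h,\bar s)\in\Lambda_w}\bigl(2\tilde z(\Gamma[w],\lambda)-\bar s\bigr)_+.
\]

We claim that $\E_h|\psi_w(\tilde z)-f_z(w)|\le4\eta\Delta_w$. First, $\psi_w(\tilde z)\ge f_z(w)-2\eta\Delta_w$ for every choice of the $h_i$. This is trivial unless $f_z(w)>2\eta\Delta_w$. In that case the maximizing label $i$ has $f_z(w)\le s_i<2\Delta_w$, so $2a_i-\bar s_i\ge f_z(w)-2\eta\Delta_w>0$ and $(h_i,\bar s_i)\in\Lambda_w$. Second, $\psi_w(\tilde z)\le f_z(w)+2\zeta$, where $\zeta$ is the largest value of $\sum_ia_i-\max_ia_i$ over the groups of merged labels. In each group, $(\sum_ia_i-\max_ia_i)^2\le\sum_{i\ne i'}a_ia_{i'}$. Hence $\E_h\zeta^2\le\Delta_w^2/k\le\eta^2\Delta_w^2$, and the claim follows.

So every $z$ has some $\tilde z$ with $\sum_w|\psi_w(\tilde z)-f_z(w)|\le4\eta\Delta$. The function $\psi_w$ is $1$-Lipschitz in the vector $(2\tilde z(\Gamma[w],\lambda))_{\lambda\in\Lambda_w}$. Put $Y_{u,\lambda}=\sum\sigma_{w,\lambda}$, summed over the loose $w\in\Gamma[u]$ with $\lambda\in\Lambda_w$. Then $\sum_\lambda\E Y_{u,\lambda}^2=O(\eta^{-4}n_u)$, and Maurer's inequality gives
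\[
\E\sup_{\tilde z}\sum_w\sigma_w\psi_w(\tilde z)\le2\sqrt2\sum_u\kappa(u)\,\E\max_\lambda|Y_{u,\lambda}|=O\Bigl(\eta^{-2}\sum_u\kappa(u)\sqrt{n_u}\Bigr).
\]
This proves~\eqref{eq:loose}.
\end{proof}

Let $z_0$ be the initial state of \extend. Let $z_j^+$ and $z_j$ be the states just before and just after the subtraction in phase $j$, and put $D_j=\frac1r\sum_{w\in S\cap V_j}c_{z_j^+}(w)$.

\begin{lemma}\label{lem:represent}
For every $j$,
\[
(1-10\theta)\,\E\sum_{v\in V_j}c_{z_j^+}(v)\le(1+10\theta)\,\E D_j+O(\theta\,\OPT+\theta^{-10}n/r).
\]
\end{lemma}

\begin{proof}
Condition on $V_1,\dots,V_L$. For $v\in V_j$, let $\xi_v=\one[v\in S]$ and let $\xi'_v$ be an independent copy of it. Define
\[
W=\{v\in V_j:\xi_v\ne\xi_v'\},\qquad W'=\{v\in V_j:\xi_v+\xi_v'\ge1\}.
\]
Let $\kappa_0(u)$ be the total weight of $u$ in $z_j^+$, not counting the weight due to $S\cap V_j$. It depends only on $S\setminus V_j$, and it equals $1$ on $V_j$. With $\kappa=\kappa_0+\frac2r\one_{W'}$, we have $\kappa_0(u)\le z_j^+(u)\le\kappa(u)$. Given $W$, $W'$ and $S\setminus V_j$, the signs $\sigma_w=\xi'_w-\xi_w$ for $w\in W$ are independent and uniform. Moreover,
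\[
\sum_{v\in V_j}\bigl[(1-10\theta)\xi_v'-(1+10\theta)\xi_v\bigr]c_{z_j^+}(v)\le\sum_{w\in W}(\sigma_w-10\theta)\,c_{z_j^+}(w).
\]
The left side has expectation $r\bigl[(1-10\theta)\E\sum_{v\in V_j}c_{z_j^+}(v)-(1+10\theta)\E D_j\bigr]$. So it suffices to show that the bound of Lemma~\ref{lem:uniform} has expectation $O(\theta r\,\OPT+\theta^{-10}n)$.

We have $\Pr[w\in W]\le2r$ and $\E\kappa(u)\le5$, and $\kappa(u)$ is independent of the event $w\in W$ for $u\ne w$. Since $w\notin B(w)$, this gives $\E\beta(W)\le20r\,\OPT$. Also $\E\kappa(V)\le5n$.

Finally, condition on $w\in W$ and let $a=2r|K(w)\cap V_j|$. The variable $Z=|W'\cap K(w)|-1$ has mean and variance at most $a$, and $e(w)\le\frac2r(1+Z-2a)_+$. As $\E(Z-2a)_+\le\mathrm{Var}(Z)/(4a)\le1/4$, we obtain $\E\sum_{w\in W}e(w)\le5n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fast}]
We may assume that $Q\ge2n$ and $\eps\ge1/n$, since otherwise any clustering will do. Run \extend\ with $L=\lceil1/\eps\rceil$ and $r=\eps Q/(4n^2)$. If $|S|>Q/(4n)$, which is known before any query is made and has probability at most $\eps$, run Non-adaptive \qecc\ instead. This adds at most $\eps(3\cdot\OPT+n^3/Q)$ to the expected cost. Otherwise there are at most $n|S|+nt\le Q$ queries, and none of them depends on an answer. We maintain the totals $z(V,i)$, and for each $v$ we examine only one unused label and the labels with $\hat a_i>0$. The running time is thus $O(Q)+T(Q/n)$.

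It remains to bound the expected cost of \extend\ without the cutoff on $|S|$. The restriction of $C^*$ to $S$ has expected cost $r^2\OPT$, so $\ell$ has expected cost at most $\alpha r^2\OPT$ on $G[S]$. Let $z_j'=z_j^+-z_j$. As the sets $V_j$ are independent of $S$ and $\ell$,
\[
\E\cost(z_0)\le(1+1/L)^2\alpha\,\OPT,\qquad\sum_j\E\cost(z_j')\le\alpha\,\OPT/L.
\]

Let $I_j=\cost(z_j^+)-\cost(z_{j-1})$. Expanding the quadratic form gives
\[
\cost(z_j)=\cost(z_j^+)-\sum_{v,i}z_j'(v,i)\dist_{z_j^+}(\Gamma[v],i)+\cost(z_j')\le\cost(z_{j-1})+I_j-D_j+\cost(z_j').
\]
Every $v\in V_j$ is processed in a state $z\le z_j^+$. So Lemmas~\ref{lem:greedy} and~\ref{lem:represent} imply that
\[
\E[I_j-D_j]\le O\bigl(\theta\,\E D_j+\theta\,\OPT+\theta^{-10}n/r\bigr).
\]
Since $z_j^+\le(L+1)z_j$, we also have $D_j\le2\cost(z_j^+)\le2(L+1)^2\cost(z_j)$. Taking $\theta$ to be a small enough constant times $L^{-4}$, we get
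\[
\Bigl(1-\frac1{2L^2}\Bigr)\E\cost(z_j)\le\E\cost(z_{j-1})+\E\cost(z_j')+O\bigl(L^{-4}\OPT+L^{40}n/r\bigr).
\]
Iterating over the $L$ phases yields $\E\cost(z_L)\le(\alpha+O(1/L))\OPT+O(L^{41}n/r)$. The output is dominated by $z_L$, so its cost is no larger. Substituting $L$ and $r$, and dividing $\eps$ by a constant, proves the theorem.
\end{proof}

\section{Conclusions}\label{sec:conclusions}

We have determined the query complexity of finding a clustering of expected cost $(1+\eps)\OPT+\delta n^2$, with and without adaptivity, and shown that two rounds are as good as any number. We have also shown that linear time suffices to combine the optimal order of additive error with the best known approximation ratio. Future improvements of that ratio carry over through Theorem~\ref{thm:fast}, with time $O(Q)+\mathrm{poly}(Q/n)$.

Two questions remain open. First, our constants are large, and the factor $\eps^{-42}$ in Theorem~\ref{thm:fast} is surely not optimal. We do not know whether a polynomial-time reduction can match the error terms of Theorem~\ref{thm:main}. Second, one may ask for the best error among graphs with $\OPT\le U$, for each $U$ separately. For $Q\le n^2/1000$, our bounds answer this for non-adaptive algorithms, and for adaptive ones whenever $U\ge1000Q$ or $Q\le n^{5/3}$. In the remaining range, an adaptive algorithm might do better than Theorem~\ref{thm:main} by reading all the doubtful pairs.

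\end{document}
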